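# A short proof of the Keller–Osserman theorem for $F(D^2u)\ge f(u)+g(u)|Du|^q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capuzzo Dolcetta, Leoni and Vitolo characterized the existence of entire viscosity solutions of $\mathcal M^+_{0,1}(D^2u)\ge f(u)+g(u)|Du|^q$ by three integral conditions. We show that all three say $\int^\infty dt/P(t)=\infty$, where $P(t)$ is the first positive root of $p^2/t=f(t)+g(t)p^q$. We prove this criterion with one explicit barrier and one elementary slope bound, without studying the radial equation.

## 1. The theorem

For a symmetric $n\times n$ matrix $X$, let $\mathcal M^+_{0,1}(X)$ be the sum of its positive eigenvalues. For $1\le k\le n$, let $\mathcal P_k^+(X)$ be the sum of its $k$ largest eigenvalues. Throughout, $F$ is any one of these operators. We use only that $F$ is nondecreasing and that

$$F(X)\le \operatorname{tr}X\quad\text{for }X\ge0,\qquad F\big(\operatorname{diag}(b,0,\dots,0)\big)\ge b\quad\text{for }b\in\mathbb R. \tag{1}$$

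A *subsolution* of

$$F(D^2u)\ge H(u,|Du|) \tag{2}$$

in an open set $\Omega\subset\mathbb R^n$ is meant in the viscosity sense. Thus $u:\Omega\to\mathbb R$ is upper semicontinuous, and

$$F(D^2\Phi(y))\ge H(u(y),|D\Phi(y)|)$$

whenever $\Phi$ is $C^2$ near $y\in\Omega$ and $u-\Phi$ has a local maximum at $y$. It is *entire* if $\Omega=\mathbb R^n$. Since $F$ is nondecreasing, a $C^2$ function satisfying (2) pointwise is a subsolution. We write $g^\pm=\max(\pm g,0)$.

**Theorem 1.** *Let $q>0$, and let $f,g:\mathbb R\to\mathbb R$ be continuous and nondecreasing, with $f>0$. Put $g_\infty=\lim_{t\to+\infty}g(t)$. Then*

$$F(D^2u)\ge f(u)+g(u)|Du|^q$$

*has an entire subsolution if and only if the relevant condition below holds.*

*(i) If $g_\infty>0$:*

$$q\le1\quad\text{and}\quad\int_0^\infty\frac{dt}{(tf(t))^{1/2}+(tg^+(t))^{1/(2-q)}}=\infty .$$

*(ii) If $g_\infty=0$:*

$$\int_0^\infty\frac{dt}{\sqrt{\psi(t)}}=\infty,\qquad\text{where}\quad \psi(t)=\int_0^t e^{-2\int_s^t\left(\frac{g^-(\tau)}{f(\tau)}\right)^{2/q}f(\tau)\,d\tau}f(s)\,ds .$$

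*(iii) If $g_\infty<0$:*

$$\int_0^\infty\left[\frac1{(tf(t))^{1/2}}+\frac1{f(t)^{1/q}}\right]dt=\infty .$$

### Previous results

For $g\equiv0$ the result is due to Keller [5] and Osserman [7] for the Laplacian, and to [1] for degenerate operators. Felmer, Quaas and Sirakov [3] studied right-hand sides of the form $f(u)\pm g(|Du|)$.

For $F=\mathcal M^+_{0,1}$, $0<q\le2$ and strictly increasing $f$, Theorem 1 is the main theorem of Capuzzo Dolcetta, Leoni and Vitolo [2, Theorem 3.3]. They also treat $\mathcal P_k^+$ when $g\ge0$ [2, Theorem 3.5]. Their proof analyzes the singular Cauchy problem for

$$\varphi''+\frac{n-1}{r}\varphi'=f(\varphi)+g(\varphi)|\varphi'|^q .$$

It establishes convexity of the solutions and four bounds for $\varphi'$, distinguishing the sign of $g$ and the cases $q<2$ and $q=2$. It then studies how the resulting integrals depend on the initial value. A further argument with the Hölder and Young inequalities gives (iii).

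I know of no shorter earlier proof. The recent work of Ji, Jiang and Li [4], on Hessian-type operators with the same right-hand side, also proceeds through the radial Cauchy problem, convexity and two-sided derivative bounds.

### What is new

The main contribution is the proof. Its analytic part, Sections 3 and 4, never uses the form $f+gp^q$ of the right-hand side, so it needs no cases for $g$ or $q$. The three conditions appear only at the end, when we estimate the root of a scalar equation. Beyond calculus, we use only dominated convergence and Peano's existence theorem with the usual continuation principle.

The proof also gives more than [2]:

- It allows every $q>0$ and does not need $f$ to be strictly increasing.
- It covers $\mathcal P_k^+$ with no sign condition on $g$.
- It shows that (ii) and (iii) are both equivalent to
$$\int_0^\infty\left[\frac1{(tf(t))^{1/2}}+\left(\frac{g^-(t)}{f(t)}\right)^{1/q}\right]dt=\infty. \tag{3}$$
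For $g_\infty=0$, [2, Remark 2.9] shows that (3) is sufficient, but obtains necessity only under additional hypotheses.

Several of the devices are classical. Comparison with a barrier that blows up on a sphere goes back to [5, 7]. Barriers defined by inverting an integral appear, for example, in [3, 6]. Averaging against a kernel of Stieltjes type is a standard way to regularize a monotone function. The exponential weight in Section 4 is the usual Bernstein device for quadratic gradient growth.

## 2. A single criterion

Let $H:\mathbb R\times[0,\infty)\to\mathbb R$ be continuous. We always assume:

**(H1)** $H(t,p)$ is nondecreasing in $t$, and $H(t,0)>0$ for all $t$.

For existence we also assume:

**(H2)** For each $t$, the function $p\mapsto H^+(t,p)/p^2$ is nonincreasing on $(0,\infty)$.

For $a\in\mathbb R$ and $t>0$ define

$$P_a(t)=\inf\{p>0:\ H(a+t,p)\le p^2/t\},\qquad I(a)=\int_0^\infty\frac{dt}{P_a(t)},$$

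with $\inf\emptyset=\infty$ and $1/\infty=0$. Write $P=P_0$. The motivation is that a function which starts with slope $0$, and reaches slope $p$ after rising by $t$, needs a second derivative of order $p^2/t$.

Three properties follow directly from the definition.

**(P1)** We have $P_a(t)>0$, and $H(a+t,p)>p^2/t$ for $0<p<P_a(t)$. If $P_a(t)$ is finite, equality holds at $p=P_a(t)$ by continuity. Under (H2) it follows that $H(a+t,p)\le p^2/t$ for all $p\ge P_a(t)$.

**(P2)** $P_a$ is nondecreasing, and $P_a(t+|a|)\ge P(t)$. Both facts hold because $H(t,p)$ and $-p^2/t$ are nondecreasing in $t$.

**(P3)** There is $c=c(a)>0$ such that $c\sqrt t\le P_a(t)\le1$ for small $t$. For the lower bound, choose $c$ with $H(a,p)>c^2$ for $0\le p\le c$. For the upper bound, note that $H(a+t,1)\le1/t$ for small $t$.

By (P3), $I(a)>0$ and the integral converges at $0$. With (P2) this gives

$$I(0)<\infty\quad\Longrightarrow\quad I(a)<\infty\ \text{ for every }a. \tag{4}$$

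**Theorem 2.** *Assume (H1).*

*(A) Every subsolution of (2) in an open set $\Omega$ satisfies*

$$\operatorname{dist}(x,\partial\Omega)\le16(n+1)\,I(u(x))\qquad\text{for all }x\in\Omega,$$

*where the distance is $\infty$ if $\Omega=\mathbb R^n$.*

*(B) If (H2) also holds, then for each $a\in\mathbb R$ there is a $C^2$ subsolution in the slab $\{|x_1|<e^{-2}I(a)\}$ with $u(0)=a$.*

By (4) and (A), there is no entire subsolution when $I(0)<\infty$. By (B), there is one when $I(0)=\infty$ and (H2) holds.

## 3. Proof of (A): an explicit barrier

Fix $x_0\in\Omega$ and put $a=u(x_0)$. Replacing $u$ by $u(x_0+\cdot)-a$ and $H$ by $H(a+\cdot,\cdot)$, we may assume $x_0=0$ and $u(0)=0$. Put

$$K=n+1,\qquad R=16K\,I(0).$$

If (A) fails, then $R<\infty$ and $\overline B_R\subset\Omega$.

**Step 1: the profile.** Define

$$\rho(t)=16\int_0^\infty\Big(\frac{t}{s+t}\Big)^{1/3}\frac{ds}{P(s/K)},\qquad t\ge0 .$$

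The measure $16\,ds/P(s/K)$ has total mass $R\in(0,\infty)$. By dominated convergence, $\rho$ is continuous, $\rho(0)=0$, and $\rho(t)\to R$ as $t\to\infty$.

The $t$-derivatives of the kernel are bounded uniformly in $s$ for $t$ in compact subsets of $(0,\infty)$. So $\rho$ is smooth for $t>0$, and

$$\rho'(t)=\frac{16}{3}\int_0^\infty\frac{s}{t^{2/3}(s+t)^{4/3}}\,\frac{ds}{P(s/K)}>0 .$$

The logarithmic $t$-derivative of this kernel is $-\frac2{3t}-\frac4{3(s+t)}$, which lies in $[-2/t,0]$. Hence

$$0\le-\rho''(t)\le 2\rho'(t)/t. \tag{5}$$

Keep only the part $s\le t$ of the integral for $\rho'$. There $s+t\le2t$ and $P(s/K)\le P(t/K)$, so

$$\rho'(t)\ge\frac{8}{3\cdot2^{4/3}}\cdot\frac1{P(t/K)}.$$

Since $3\cdot2^{4/3}<8$ and $\rho'>0$, it follows that

$$1/\rho'(t)<P(t/K). \tag{6}$$

Finally, $s+t\le s+1$ for $t\le 1$, so

$$\rho(t)\ge t^{1/3}\rho(1)\qquad\text{for }0\le t\le1. \tag{7}$$

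**Step 2: the barrier.** Let $\varphi=\rho^{-1}:[0,R)\to[0,\infty)$ and $\Phi(x)=\varphi(|x|)$. For $0<r=|x|<R$, write $t=\varphi(r)$ and $p=\varphi'(r)=1/\rho'(t)$. By (5),

$$0\le\varphi''(r)=-\frac{\rho''(t)}{\rho'(t)^3}\le\frac{2p^2}{t}.$$

Since $\varphi$ is convex and $\varphi(0)=0$, we have $t\le rp$, that is, $p/r\le p^2/t$.

The eigenvalues of $D^2\Phi(x)$ are $\varphi''(r)$ and $p/r$, the latter with multiplicity $n-1$. All are nonnegative. Using (1), then (6) with (P1), and then (H1), we obtain

$$F(D^2\Phi(x))\le\varphi''(r)+(n-1)\frac pr\le\frac{p^2}{t/K}<H(t/K,p)\le H(t,p). \tag{8}$$

**Step 3: comparison.** The upper semicontinuous function $u$ is bounded above on $\overline B_R$, while $\Phi\to\infty$ at $\partial B_R$. So $u-\Phi$ attains its maximum over $B_R$ at some point $y$, and $u(y)-\Phi(y)\ge u(0)-\Phi(0)=0$.

If $y\ne0$, the definition of subsolution and (H1) give

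$$F(D^2\Phi(y))\ge H(u(y),|D\Phi(y)|)\ge H(\Phi(y),|D\Phi(y)|),$$

which contradicts (8).

If $y=0$, then (7) gives $u(x)\le\Phi(x)\le|x|^3/\rho(1)^3$ near $0$, with equality at $0$. The function $|x|^3$ is $C^2$, with zero gradient and Hessian at $0$. Testing with $|x|^3/\rho(1)^3$ gives $0=F(0)\ge H(0,0)>0$, again a contradiction. ∎

## 4. Proof of (B): a function of one variable

As before, we may assume $a=0$. By Peano's theorem, the problem

$$v''=H(v,|v'|),\qquad v(0)=v'(0)=0$$

has a noncontinuable solution on some interval $[0,T)$. If $T<\infty$, then $(v,v')$ is unbounded. At every zero of $v'$ we have $v''=H(v,0)>0$, so $v'>0$ on $(0,T)$.

We claim that

$$v'(r)\le e^2P(v(r))\qquad\text{for }0<r<T. \tag{9}$$

Fix $r$ and put $t=v(r)>0$. The function $w=v'e^{-2v/t}$ vanishes at $0$ and is positive on $(0,r]$. It therefore attains its maximum over $[0,r]$ at some $s\in(0,r]$, and there $w'(s)\ge0$. With $p=v'(s)>0$, this says $v''(s)\ge2p^2/t$. Hence

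$$H(t,p)\ge H(v(s),p)=v''(s)>p^2/t,$$

and (P1) gives $p<P(t)$. So $v'(r)=e^2w(r)\le e^2w(s)\le e^2p$, which proves (9).

Integrating (9) gives

$$\int_0^{v(r)}\frac{dt}{P(t)}\le e^2r\qquad\text{for }0<r<T.$$

Suppose $T<e^{-2}I(0)$, and put $b=\sup v$. Then $\int_0^b dt/P\le e^2T<I(0)$. This forces $b<\infty$ and, since $P$ is nondecreasing, $P(b)<\infty$. By (9), both $v$ and $v'$ are then bounded, a contradiction. Thus $T\ge e^{-2}I(0)$.

Since $v'(0)=0$, the function $u(x)=v(|x_1|)$ is $C^2$ for $|x_1|<T$. By (1),

$$F(D^2u)\ge v''(|x_1|)=H(u,|Du|).\qquad∎$$

## 5. Proof of Theorem 1

Let $H(t,p)=f(t)+g(t)p^q$. It satisfies (H1). The function $H^+(t,p)/p^2$ is nonincreasing in $p$ when $g(t)\le0$, and also when $g(t)\ge0$ and $q\le2$. So (H2) can fail only if $g_\infty>0$ and $q>2$. In that case we show below that $I(0)<\infty$, so (H2) is not needed.

By Theorem 2, it remains to check that each of (i)–(iii) is equivalent to $I(0)=\infty$. All the integrands involved are $O(t^{-1/2})$ near $0$ and locally bounded on $(0,\infty)$, so only large $t$ matters. When $P=P(t)$ is finite, (P1) gives

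$$P^2/t=f(t)+g(t)P^q. \tag{10}$$

### The case $g_\infty>0$

Choose $c>0$ such that $f(t),g(t)\ge c$ for all large $t$, and consider only such $t$.

If $q>1$, put $\sigma=\min(q,3/2)$. Then $H(t,p)\ge c(1+p^q)\ge cp^\sigma$, so $P(t)\ge(ct)^{1/(2-\sigma)}$. The exponent exceeds $1$, so $I(0)<\infty$.

If $q\le1$, then $P(t)$ is finite. With $A=(tf(t))^{1/2}$ and $B=(tg(t))^{1/(2-q)}$, equation (10) reads

$$(A/P)^2+(B/P)^{2-q}=1 .$$

Both ratios are at most $1$, and both exponents are at least $1$. Hence $1\le(A+B)/P\le2$. This proves (i).

### The case $g_\infty\le0$

Now $g\le0$ everywhere, so $P$ is finite. Put

$$\alpha(t)=(tf(t))^{-1/2},\qquad\beta(t)=\big(g^-(t)/f(t)\big)^{1/q}.$$

Equation (10) reads

$$(\alpha P)^2+(\beta P)^q=1 .$$

Both terms are at most $1$, and one of them is at least $1/2$. Hence

$$\min(2^{-1/2},2^{-1/q})\le(\alpha+\beta)P\le2 .$$

So $I(0)=\infty$ is equivalent to $\int_0^\infty(\alpha+\beta)\,dt=\infty$, which is (3). If $g_\infty<0$, then $g^-$ lies between two positive constants on $[0,\infty)$. This proves (iii).

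It remains to rewrite (3) in the form (ii). Since $f$ is nondecreasing and $\beta$ is nonincreasing, the definition of $\psi$ gives

$$\psi(t)\le tf(t)=\alpha(t)^{-2},\qquad 2\beta(t)^2\psi(t)\le\int_0^t2\beta(s)^2f(s)\,e^{-2\int_s^t\beta^2f}\,ds\le1 .$$

In particular $\psi'=f\,(1-2\beta^2\psi)\ge0$. For $t\le s\le2t$, monotonicity now gives

$$\psi'(s)\ge f(t)\big(1-2\beta(s)^2\psi(s)\big)\ge f(t)\big(1-2\beta(t)^2\psi(2t)\big).$$

Integrating over $[t,2t]$ yields $\psi(2t)\ge tf(t)\big(1-2\beta(t)^2\psi(2t)\big)$, that is,

$$1/\psi(2t)\le\alpha(t)^2+2\beta(t)^2.$$

Together these bounds give

$$\frac1{\sqrt{2\psi(2t)}}\le\alpha(t)+\beta(t)\le\frac2{\sqrt{\psi(t)}} .$$

So (3) is equivalent to $\int_0^\infty\psi^{-1/2}\,dt=\infty$. This proves (ii) and completes the proof of Theorem 1. ∎

**Remark (local bounds).** The proof of (A) uses only the first inequality in (1). It therefore applies to all the operators $F(x,X)$ considered in [2]. For $\mathcal M^+_{0,1}$ and $\mathcal P_k^+$, and under (H2), part (B) shows that the bound in (A) is optimal up to the factor $16e^2(n+1)$. The separate a priori estimates of [2, Theorem 3.6] are bounds of the same kind; we do not claim their particular constants.
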